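\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\hm}{\hat\mu}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Wl}{W_{\rm loc}}

\begin{document}

\title{\bf Entropy, dimension and SRB measures\\ for Banach space mappings with zero exponents}
\author{Claude}
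\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a mapping of a Banach space with H\"older continuous derivative, and let $\mu$ be an ergodic invariant measure with negative index of compactness and a positive Lyapunov exponent. We prove that $\mu$ is an SRB measure if and only if its entropy is the sum of its positive exponents. Zero exponents are allowed, neither $f$ nor its derivative has to be injective, and the support of $\mu$ is not assumed to be compact or finite dimensional. When the entropy is smaller, we show that the deficit is given by the Ledrappier--Young dimension formula. We also prove that hyperbolic measures with index of compactness $-\infty$ are exact dimensional. Examples show that the conditions on the index of compactness cannot be relaxed.
\end{abstract}

\tableofcontents

\vskip .4in

For diffeomorphisms of compact manifolds, the relation between entropy, Lyapunov exponents and the geometry of an invariant measure is well understood. The sum of the positive exponents bounds the entropy \cite{Ru}, and the bound is attained exactly by SRB measures \cite{LS,Le,LY1}. For other measures the deficit is determined by dimensions along unstable manifolds \cite{LY2}, and an ergodic measure without zero exponents has a well defined dimension \cite{BPS}. A H\"older continuous derivative suffices for all of this \cite{Br}, and there are versions for endomorphisms \cite{QZ,QX,Shu}. Here we prove these statements for mappings of Banach spaces, the natural setting for dissipative parabolic equations and delay equations.

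Part of the picture is known in infinite dimensions. Thieullen \cite{Th} proved Ruelle's inequality, and Li and Shu \cite{LiShu} characterized SRB measures by the entropy formula for $C^2$ systems on Hilbert spaces. In Banach spaces the characterization is due to Blumenthal and Young \cite{BY}. They assume that $f$ is $C^2$, that $f$ and $df$ are injective, that $\mu$ lives on a compact invariant set, and that no exponent is zero. To pass from the formula to the SRB property they also require this set to have finite box-counting dimension. They expected the hypothesis on zero exponents to be unnecessary. It is a serious restriction, since the flow direction of an autonomous equation normally has exponent zero. Luo and Zhao \cite{LZ} extended the theorem to random compositions, and allowed zero exponents in the implication from the SRB property to the formula. For the converse they retain both hyperbolicity and a dimension hypothesis.

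For a single mapping, we remove the hypotheses of hyperbolicity, finite dimension and injectivity, and we replace compactness and $C^2$ smoothness by an integrability condition on local H\"older constants. The two dimension theorems below appear to be new in infinite dimensions even for injective $C^2$ maps. Random compositions are not treated.

\bigskip\noindent
{\it Technical issues associated with zero exponents}

\smallskip
The classical proof that neutral directions produce no entropy uses Lipschitz holonomies between unstable leaves and the Besicovitch covering lemma. We use neither. Instead we observe the initial point of an orbit with precision $e^{-t}$, and ask how well its itinerary can be predicted. At a time $k$ with $\la_{i+1}k<t<\la_ik$, the observation has become useless in the directions of the $i$ largest exponents, but it is still accurate in the others. Combined with the itinerary up to time $k$, it then predicts as well as the strong unstable plaque at time $k$ does. This is Proposition \ref{prop:window}, and all three theorems are obtained by adding up the contributions of these ranges of times. Zero exponents give an arbitrarily long range. The observation costs only $O(t)$ units of information, because $\mu$ is automatically finite dimensional.

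Several ingredients come from earlier work. The comparison of conditional information with products of coarser conditional probabilities (Lemma \ref{lem:code}) is the mechanism used by Tong \cite{To} to prove the Ledrappier--Young formula for $C^1$ diffeomorphisms with dominated splittings. Tong applies it to transverse cells, using H\"older holonomies; we apply it to cells of the ambient space, using a compactness argument. The partitions in Sect.~2.3 adapt constructions in \cite{CKR,FRT} and \cite{Ma2}. The partition and the convexity argument in Section~3 follow \cite{LS,Le}, and the volumes there are those of \cite{BY}.

\bigskip
Section 1 states the results. Section 2 sets up charts and proves finite dimensionality. Section 3 treats unstable leaves and the entropy along them, and Section 4 contains the prediction estimate. The theorems are proved in Section 5, and the examples are in the Appendix.

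\section{Statement of Results}

Let $(\Bc,|\cdot|)$ be a real Banach space, $U\subset\Bc$ an open set, and $f:U\to\Bc$ a $C^1$ Fr\'echet differentiable map. Let $\mu$ be a tight Borel probability measure on $U$ with $f_*\mu=\mu$. Except in Corollary 4, $\mu$ is ergodic. Balls $B(x,r)$ are closed. For a bounded operator $A$, let $|A|_\alpha$ be the infimum of the $r$ for which finitely many balls of radius $r$ cover the image of the unit ball.

\bigskip\noindent
{\bf Setting.} We assume the following.
\begin{itemize}
\item[(A1)] There are $\beta\in(0,1]$ and a Borel function $\rho:U\to(0,1]$ with $\log\rho\in L^1(\mu)$ such that for $\mu$-a.e.\ $x$ we have $B(x,\rho(x))\subset U$ and
$$|df_y|\le \rho(x)^{-1},\qquad |df_y-df_x|\le\rho(x)^{-1}|y-x|^\beta\qquad\text{for } y\in B(x,\rho(x)).$$
\item[(A2)] The index of compactness $l_\alpha=\lim_{n}\frac1n\log|df^n_x|_\alpha$ is negative $\mu$-a.e.
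\end{itemize}
If $f$ is $C^{1+\beta}$ near a compact set carrying $\mu$, then (A1) holds with $\rho$ constant. Condition (A2) is hypothesis (H3) of \cite{BY}. In Theorems 1 and 2 it may be replaced by the following condition, which turns out to be weaker (Proposition \ref{prop:findim}).
\begin{itemize}
\item[(A2$'$)] $l_\alpha\le0$, only finitely many exponents are positive, and $\displaystyle\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}<\infty$ a.e.
\end{itemize}
The distinct Lyapunov exponents above $l_\alpha$ are $\la_1>\la_2>\cdots$, with multiplicities $m_i$. Let $u\geq 0$ be the number of positive ones, and put
$$M=m_1+\dots+m_u,\qquad \Lambda=m_1\la_1+\dots+m_u\la_u .$$

Since $f$ need not be injective, unstable leaves are sets of backward orbits, as in \cite{QZ}. Let $X$ be the space of backward orbits $\by=(y_n)_{n\le0}$ of $f$, with the product topology. Let $(\Omega,T,\hm)$ be the natural extension of $(f,\mu)$. Thus $\Omega$ consists of the orbits $\bx=(x_n)_{n\in\Z}$ lying in a closed separable subspace that carries $\mu$, and $T$ is the shift. We regard $\Omega$ as a subset of $X$. The map $T^{-1}$, which deletes $y_0$, is defined and injective on all of $X$. Put $W^0(\bx)=\{\bx\}$ and
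$$W^i(\bx)=\Big\{\by\in X:\ \limsup_{n\to\infty}\tfrac1n\log|y_{-n}-x_{-n}|\le-\la_i\Big\},\qquad 1\le i\le u .$$
The unstable leaf $W^u(\bx)$ carries the metric
$$d(\by,\bz)=\sup_{n\ge0}e^{cn}|y_{-n}-z_{-n}|,\qquad c=\la_u/2 ,$$
and is locally an $M$-dimensional Lipschitz graph (Sect.~3.1). A set $A\subset W^u(\bx)$ is {\it leaf-null} if, for every $n\ge0$, the set $\{y_{-n}:\by\in A\}$ has zero $M$-dimensional Hausdorff measure $\Hc^M$. In the setting of \cite{BY} these are the null sets of the Lebesgue class on the leaf. A measurable partition $\zeta$ of $\Omega$ is {\it subordinate to $W^u$} if, once a null set is removed from $\Omega$, each atom $\zeta(\bx)$ is a $d$-open subset of $W^u(\bx)\cap\Omega$.

\begin{defn}
The measure $\mu$ is an {\it SRB measure} if $u\ge1$ and the conditional measures of $\hm$ on a partition subordinate to $W^u$ vanish on leaf-null sets.
\end{defn}

Such partitions exist, and the choice does not matter (Section 3).

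\bigskip\noindent
{\bf Theorem 1.} {\it Assume (A1), and either (A2) or (A2$'$). Then $h_\mu(f)\le\Lambda$. If $u\ge1$, then $h_\mu(f)=\Lambda$ if and only if $\mu$ is an SRB measure.}

\bigskip
A measure $\nu$ on $\Bc$ is {\it exact dimensional} with dimension $\delta$ if $\log\nu(B(x,r))/\log r\to\delta$ as $r\to0$, for $\nu$-a.e.\ $x$.

\bigskip\noindent
{\bf Theorem 2.} {\it Assume the hypotheses of Theorem 1, with $u\ge1$. There are a partition $\eta$ subordinate to $W^u$ and numbers $\gamma_i\in[0,m_i]$ with the following properties. For $1\le i\le u$, the sets $\eta_i(\bx)=\eta(\bx)\cap W^i(\bx)$ form a measurable partition. The images under $\by\mapsto y_0$ of the conditional measures of $\hm$ on $\eta_i$ are almost surely exact dimensional, with dimension $\gamma_1+\dots+\gamma_i$. Moreover
$$h_\mu(f)=\sum_{i=1}^u\gamma_i\la_i .$$}

\noindent
{\bf Theorem 3.} {\it Assume (A1), that $l_\alpha=-\infty$, and that no exponent is zero. Then $\mu$ is exact dimensional.}

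\bigskip
The condition $l_\alpha=-\infty$ holds whenever $df$ is compact. The Appendix shows that both implications in Theorem 1 can fail for $l_\alpha=0$ if $\mu$ is infinite dimensional, and that Theorem 3 can fail for $-\infty<l_\alpha<0$. Nor does $C^1$ smoothness suffice in Theorem 1: every $C^1$ expanding map of the circle has a measure satisfying the entropy formula, while the generic one has no absolutely continuous invariant probability \cite{Qu}.

Call a nonergodic measure SRB if almost all of its ergodic components are. When a subordinate partition exists, as it does in \cite{BY}, this is the usual notion. Indeed, backward time averages of bounded uniformly continuous functions are constant on leaves. So the partition refines the ergodic decomposition, and $\hm$ and its components have the same conditional measures on it.

\bigskip\noindent
{\bf Corollary 4.} {\it Let $\mu$, not necessarily ergodic, satisfy (A1) and (A2), with $\la_1>0$ a.e. If $\mu$ is an SRB measure, then $h_\mu(f)=\int\Lambda\,d\mu$. Conversely, if this identity holds and $h_\mu(f)<\infty$, then $\mu$ is an SRB measure.}

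\bigskip
A Lipschitz map of a compact set of finite box-counting dimension has finite entropy, so Corollary 4 contains Theorems 1 and 2 of \cite{BY}.

\section{Preparation I: Lyapunov Metrics and Finite Dimensionality}

From now on we assume (A1), and either (A2) or (A2$'$). Invariant null sets are removed from $\Omega$ without comment. A map from $\Omega$ to a metric space is called measurable if it is continuous on compact sets of measure arbitrarily close to $1$.

\subsection{Charts and cones}

A positive measurable function $\phi$ is {\it tempered} if $\frac1n\log\phi(T^n\bx)\to0$ a.e.\ as $n\to\pm\infty$. It is then dominated by $\sup_ne^{-\e|n|}\phi\circ T^n$, which is tempered and changes by a factor of at most $e^\e$ under $T$. We use the following standard fact (see \cite{Wa}).
\begin{itemize}
\item[$(*)$] If $\psi$ is finite and measurable, and $\psi-\psi\circ T$ has integrable positive or negative part, then $\psi-\psi\circ T$ is integrable with integral $0$, and $e^\psi$ is tempered.
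\end{itemize}

Fix a real $\kappa\ge l_\alpha$ that is exceeded by only finitely many exponents $\la_1,\dots,\la_J$, and {\it redefine} $\la_{J+1}=\kappa$. Except in the proof of Theorem 3 we take $\kappa=0$, so that $J=u$. Write $df^n_\bx=df^n_{x_0}$. The multiplicative ergodic theorem of Froyland, Lloyd and Quas applies to continuous operator cocycles with $\log^+$-integrable norm over an ergodic homeomorphism of a Borel subset of a Polish space. It needs no injectivity, and gives the following.

\begin{thm}[{\cite[Theorem 17]{FLQ}}]
There is a measurable splitting $\Bc=E_1(\bx)\oplus\dots\oplus E_J(\bx)\oplus F(\bx)$ into closed subspaces, with $\dim E_i=m_i$, $df_\bx E_i(\bx)=E_i(T\bx)$ and $df_\bx F(\bx)\subset F(T\bx)$. We have $\frac1n\log|df^n_\bx v|\to\la_i$ for $v\in E_i(\bx)\setminus\{0\}$, and $\limsup_n\frac1n\log|df^n_\bx v|\le\kappa$ for $v\in F(\bx)$.
\end{thm}

Put $E^i=E_1\oplus\dots\oplus E_i$, and let $F^i$ be the sum of the remaining spaces. In measurable bases of bounded distortion \cite[Lemma 10]{FLQ}, $df|_{E^i}$ is a matrix cocycle with finite exponents. Its log-determinant is therefore integrable, with integral $\sum_{j\le i}m_j\la_j$, and so $\log^+|(df|_{E^i})^{-1}|$ is integrable. By Oseledets' theorem on $E_i$ and $E^i$, and the Banach--Steinhaus theorem on $F^i$, the functions
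$$\sup_{n\in\Z}e^{-n\la_i-\e|n|}\big|df^n|_{E_i}\big|,\qquad \sup_{n\ge0}e^{n(\la_i-\e)}\big|(df^n|_{E^i})^{-1}\big|,\qquad \sup_{n\ge0}e^{-n(\la_{i+1}+\e)}\big|df^n|_{F^i}\big|$$
are finite for every $\e>0$. They are tempered by $(*)$. Let $C\ge2$ be a tempered bound for all of them, with $\e$ small. If $v\in E^i$ is a unit vector and $w\in F^i$ has $|w|\le2$, then $|df^nw|\le\frac12|df^nv|$ for some $n=O(\log C)$, and so $|v-w|\ge C^{-O(1)}$. Thus the projections of the splitting have tempered norms.

For small $\e>0$ put
$$a_i=\la_{i+1}+2\e\quad(0\le i\le J),\qquad b_i=\la_i-2\e\quad(1\le i\le J),\qquad b_0=1/\e .$$
We always take $\e$ so small that $a_i<b_i$. On $E_i(\bx)$ and $F(\bx)$ respectively, define
$$\|v\|_\bx=(J+1)\sum_{n\in\Z}e^{-n\la_i-\e|n|}|df^n_\bx v|,\qquad \|v\|_\bx=(J+1)\sum_{n\ge0}e^{-n(\kappa+\e)}|df^n_\bx v| .$$
For general $v$, let $\|v\|_\bx$ be the largest of the norms of its components (compare \cite{BD}). The base point will usually be omitted. In these norms $df$ multiplies lengths in $E_i$ by a factor between $e^{\la_i-\e}$ and $e^{\la_i+\e}$, and lengths in $F$ by at most $e^{\kappa+\e}$.

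Fix $\sigma\in(0,1)$, small in terms of $\e$ and the exponents, and let $R_\bx(v)=f(x_0+v)-x_1-df_\bx v$. There are tempered functions $\ell\ge1$ and $0<r\le\frac12$, changing by a factor of at most $e^\e$ under $T$, such that
\begin{equation}\label{eq:chart}
|v|\le\|v\|_\bx\le\ell(\bx)|v|,\qquad\quad \|(dR_\bx)_v\|\le\sigma\Big(\frac{\|v\|_\bx}{2r(\bx)}\Big)^\beta\ \text{ if } \|v\|_\bx\le2r(\bx).
\end{equation}
Indeed, by (A1) it suffices to have $2r(\bx)\le(\sigma\rho(x_0)/\ell(T\bx))^{1/\beta}$.

An orbit $\by$ is {\it in charts} along $\bx$ at time $n$ if $\|y_n-x_n\|_{T^n\bx}\le2r(T^n\bx)$. A vector is {\it $i$-fast} if its $E^i$-component is at least as long as its $F^i$-component in the norm $\|\cdot\|$. Only the zero vector is $0$-fast.

\begin{lem}\label{lem:cone}
Let $0\le i\le J$, and let $\by,\bz$ be orbits with difference $w_n=y_n-z_n$.
\begin{itemize}
\item[(a)] Suppose both are in charts at time $n$. If $w_n$ is $i$-fast, then so is $w_{n+1}$, and $\|w_{n+1}\|\ge e^{b_i}\|w_n\|$. If $w_{n+1}$ is not $i$-fast, then $\|w_{n+1}\|\le e^{a_i}\|w_n\|$.
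\item[(b)] If both are in charts on $[p,q]$, then for $p\le n\le q$,
$$\|w_n\|\le\max\{e^{a_i(n-p)}\|w_p\|,\ e^{-b_i(q-n)}\|w_q\|\}.$$
\item[(c)] If both are in charts on $(-\infty,q]$ and $\limsup_{l\to\infty}\frac1l\log|w_{-l}|<-a_i$, then for all $n\le q$ the vector $w_n$ is $i$-fast, and $\|w_n\|\le e^{-b_i(q-n)}\|w_q\|$.
\end{itemize}
\end{lem}

\begin{proof}
By (\ref{eq:chart}), $\|w_{n+1}-df\,w_n\|\le\sigma\|w_n\|$. So the $F^i$-component of $w_{n+1}$ has norm at most $(e^{\la_{i+1}+\e}+\sigma)\|w_n\|\le e^{a_i}\|w_n\|$. If $w_n\neq0$ is $i$-fast, the $E^i$-component has norm at least $(e^{\la_i-\e}-\sigma)\|w_n\|\ge e^{b_i}\|w_n\|$. This proves (a).

If $w_n$ is $i$-fast then so are all later differences, and if it is not then no earlier one is. This gives (b). In the second case $\|w_{n-l}\|\ge e^{-a_il}\|w_n\|>0$, which in (c) is impossible because $\ell$ is tempered.
\end{proof}

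A backward orbit that approaches $\bx$ exponentially is eventually in charts, whatever $\e$ is. Letting $\e\to0$ in (c), with $\kappa=0$, we get
\begin{equation}\label{eq:Wi}
W^i(\bx)=\Big\{\by\in X:\ \limsup_{n\to\infty}\tfrac1n\log|y_{-n}-x_{-n}|<-\la_{i+1}\Big\},\qquad 0\le i\le u .
\end{equation}

\subsection{Finite dimensionality of the measure}

The next result replaces the box-counting hypothesis of \cite{BY}. It localizes the covering argument of Ma\~n\'e \cite{Ma1}; see also \cite{Th}.

\begin{prop}\label{prop:findim}
There is $D<\infty$ such that $\limsup_{\delta\to0}\log\mu(B(x,\delta))/\log\delta\le D$ for $\mu$-a.e.\ $x$.
\end{prop}

\begin{proof}
Since $f$ is locally Lipschitz, the upper limit at $fx$ is at most the one at $x$, so it is a.e.\ constant. It suffices to bound it on a set of positive measure, and we may assume (A2).

Choose $g=f^N$ with $\int\log|dg_x|_\alpha\,d\mu<-3$. Then choose an integrable, integer-valued $\psi_0$ with $\int\psi_0\,d\mu<0$ and $e^{\psi_0(x)}>4|dg_x|_\alpha$. For each $x$, finitely many balls of radius $e^{\psi_0(x)}/4$ cover the $dg_x$-image of the unit ball, and $|dg_y-dg_x|\le e^{\psi_0(x)}/4$ for $y$ near $x$.

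Let $G$ be a compact set on which $\psi_0$ is locally constant. By compactness there is an integer $L$ such that, for $x\in G$ and $\delta\le1/L$, any set of diameter $\le\delta$ containing $x$ has its $g$-image covered by $L$ sets of diameter $\le e^{\psi_0(x)}\delta$. For a.e.\ $x$, the map $g$ is $\rho_N(x)^{-1}$-Lipschitz on $B(x,\rho_N(x))$, where $\rho_N=\prod_{j<N}\rho\circ f^j$. Put $\psi=\psi_0$ on $G$ and $\psi=\lceil-\log\rho_N\rceil$ elsewhere, with $\mu(G)$ so close to $1$ that $\int\psi\,d\mu<0$. The covering property now holds at a.e.\ $x$, with $\psi$ in place of $\psi_0$, for $\delta\le\theta(x):=\min\{1/L,\rho_N(x)\}$.

By the ergodic theorem for $g$, there are a compact set $K'$ of positive measure and $c_1,C>0$ such that for $x\in K'$ and $n\ge0$,
$$\sum_{j<n}\psi(g^jx)\le C-c_1n,\qquad\sum_{j<n}|\psi(g^jx)|\le Cn,\qquad\theta(g^nx)\ge e^{-C-c_1n}.$$
The integer sequence $(\psi(g^jx))_{j<n}$ takes at most $e^{O(n)}$ values on $K'$. Fix one of them, cover $K'$ by finitely many sets of diameter $\le e^{-2C}$, and apply the covering property $n$ times to the points with this sequence. The first and third inequalities keep the diameters admissible. It follows that, for some $C'$ and all $n\ge1$, the set $g^n(K')$ is covered by $e^{C'n}$ sets of diameter $\le e^{-c_1n}$.

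Consequently the points $x\in g^n(K')$ with $\mu(B(x,e^{-c_1n}))\le e^{-(C'+1)n}$ have measure at most $e^{-n}$. By Borel--Cantelli, a.e.\ point is of this kind for only finitely many $n$. For a.e.\ $\bx$ with $x_0\in K'$, the times $n$ with $x_{-nN}\in K'$ have a positive density, so the ratio of consecutive ones tends to $1$. At these times $x_0\in g^n(K')$. The upper limit at $x_0$ is therefore at most $(C'+1)/c_1$.
\end{proof}

\subsection{Two families of partitions}

We write $\zeta\le\zeta'$ if $\zeta'$ refines $\zeta$, and put $\Pc_p^q=\bigvee_{n=p}^qT^{-n}\Pc$ and $\Pc^-=\Pc_{-\infty}^0$. Partitions of $\Bc$ are lifted to $\Omega$ by $\bx\mapsto x_0$. For $t\in\N$ put $\delta_t=t^{-3}e^{-t}$. Our first partitions represent an observation with precision $e^{-t}$. The construction is the random one of \cite{CKR,FRT}.

\begin{lem}\label{lem:cells}
There are countable Borel partitions $\Zc_t$ of $\Bc$ whose atoms, apart from one null atom, have diameter $\le e^{-t}$, and Borel sets $G_t$, such that $B(x,\delta_t)\subset\Zc_t(x)$ for $x\in G_t$, and $\mu$-a.e.\ $x$ lies in $G_t$ for all large $t$.
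\end{lem}

\begin{proof}
Choose $s$ uniformly in $[e^{-t}/4,e^{-t}/2]$, and independently choose $c_1,c_2,\dots$ independent with law $\mu$. Assign each point to the first $c_j$ within distance $s$ of it. Almost surely this assigns every point of the support of $\mu$.

Let $G_t$ be the set of $x$ for which the first $c_j$ in $B(x,s+\delta_t)$ lies in $B(x,s-\delta_t)$. For such $x$, the ball $B(x,\delta_t)$ lies in one atom. Fix $x$ in the support, and put $\phi(s)=\log\mu(B(x,s))$. Given $s$, the probability that $x\notin G_t$ is
$$1-e^{\phi(s-\delta_t)-\phi(s+\delta_t)}\le\phi(s+\delta_t)-\phi(s-\delta_t).$$
For $t\ge2$, the average of the right side over $s$ is at most $8t^{-3}|\phi(e^{-t}/8)|$. By Proposition \ref{prop:findim} this is $O(t^{-2})$ for a.e.\ $x$. By Borel--Cantelli and Fubini, almost every outcome has the required properties.
\end{proof}

The second partition, modelled on \cite{Ma2}, keeps orbits in charts.

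\begin{lem}\label{lem:mane}
Let $\e$ be small, and let $\Qc$ be a countable partition of finite entropy. There are a countable partition $\Pc\ge\Qc$ of finite entropy, a union $K$ of atoms of $\Pc$ with $\hm(K)>1-\e$, and a constant $C$, such that $\ell\le C$ on $K$ and the following holds. If $T^p\bx\in K$ and $\by\in\Pc_p^q(\bx)$, then $\by$ is in charts along $\bx$ on $[p,q]$.
\end{lem}

\begin{proof}
Choose $K$ and $C$ so that on $K$ we have $\ell\le C$, $r\ge1/C$, and $\mu(B(x_0,\delta))\ge\delta^{D+1}/C$ for all $\delta\le1$. Then the projection of $K$ to $\Bc$ is covered by $O(\delta^{-D-1})$ sets of diameter $\delta$.

Let $\tau$ be the return time to $K$. Cut $K\cap\{\tau=n\}$ into $e^{O(n)}$ pieces whose projections have diameter at most $C^{-2}e^{-(|a_0|+\e)n}$. Since $\int_K\tau\,d\hm=1$, these pieces and $\Omega\setminus K$ form a partition of finite entropy. Let $\Pc$ be its join with $\Qc$. If $\bx$ and $\by$ are in the same piece, then Lemma \ref{lem:cone}(a) with $i=0$ gives, by induction, $\|y_j-x_j\|\le C^{-1}e^{-\e j}\le r(T^j\bx)$ for $0\le j\le\tau(\bx)$. Apply this at each visit to $K$.
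\end{proof}

Combining this with Lemma \ref{lem:cone}(b), we obtain the following property for each pair $(a,b)=(a_i,b_i)$, $0\le i\le J$.
\begin{itemize}
\item[(G)] If $T^p\bx,T^q\bx\in K$ and $\by\in\Pc_p^q(\bx)$, then $v_n=y_n-x_n$ satisfies $|v_p|,|v_q|\le1$ and
$$|v_n|\le C\max\{e^{a(n-p)}|v_p|,\ e^{-b(q-n)}|v_q|\},\qquad p\le n\le q .$$
\end{itemize}
Note that (G) for $T$ and $(a,b)$ is the same statement as (G) for $T^{-1}$ and $(-b,-a)$.

We also record a criterion for measurability.

\begin{lem}\label{lem:meas}
Let $\Gamma_1\subset\Gamma_2\subset\cdots$ be compact subsets of $\Omega$ with $\hm(\Gamma_n)\to1$. An equivalence relation whose graph is closed in each $\Gamma_n\times\Gamma_n$ defines a measurable partition.
\end{lem}

\begin{proof}
Fix a compatible metric and a dense sequence $\bz^j$ in $\Omega$, and write $[\bx]$ for the class of $\bx$. The functions $\bx\mapsto\operatorname{dist}(\bz^j,[\bx]\cap\Gamma_n)\in[0,\infty]$ are lower semicontinuous on every $\Gamma_{n'}$. They are constant on classes, and they separate the classes in $\bigcup\Gamma_n$.
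\end{proof}

\section{Preparation II: Unstable Leaves}

In this section $u\ge1$ and $\kappa=0$, and we fix charts with a small $\e<\la_u/10$. Let $\pi$ denote the projection onto $E^u$ along $F$. We regard $d$ as a lower semicontinuous function $X\times X\to[0,\infty]$. By (\ref{eq:Wi}), $W^u(\bx)=\{\by:d(\bx,\by)<\infty\}$. Also $d(T^{-1}\by,T^{-1}\bz)\le e^{-c}d(\by,\bz)$.

\subsection{Local leaves}

Let $\Wl(\bx)$ be the set of $\by\in X$ with $\|y_{-n}-x_{-n}\|\le r(\bx)e^{-n\la_u/3}$ for all $n\ge0$. These orbits are in charts.

\begin{lem}\label{lem:local}
The map $\by\mapsto\pi(y_0-x_0)$ is a bijection from $\Wl(\bx)$ onto $\{v\in E^u(\bx):\|v\|\le r(\bx)\}$, with inverse measurable in $(\bx,v)$. For $\by,\bz\in\Wl(\bx)$,
$$|y_0-z_0|\le d(\by,\bz)\le\|y_0-z_0\|=\|\pi(y_0-z_0)\| .$$
Moreover $\Wl(\bx)$ contains the $d$-ball of radius $r(\bx)/\ell(\bx)$ about $\bx$.
\end{lem}

\begin{proof}
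The inequalities, and hence injectivity, follow from Lemma \ref{lem:cone}(c). The last assertion follows from (\ref{eq:chart}), as $c-\e>\la_u/3$.

For surjectivity, fix $v$ and consider sequences $(v_{-n})_{n\ge0}$ with $\sup_ne^{n\la_u/3}\|v_{-n}\|\le2r(\bx)$. Write $R_j=R_{T^{-j}\bx}(v_{-j})$, and map such a sequence to
$$v'_{-n}=df^{-n}v-\sum_{j=1}^ndf^{-(n-j+1)}\pi R_j+\sum_{j>n}df^{\,j-n-1}(\mathrm{Id}-\pi)R_j .$$
Summing geometric series shows that this map has Lipschitz constant $O(\sigma)$, which we take to be at most $\frac12$. It sends $0$ to a sequence of norm at most $r(\bx)$. So it has a fixed point, which is a limit of iterates and hence measurable. Then $y_{-n}=x_{-n}+v_{-n}$ is a backward orbit with $\pi(y_0-x_0)=v$, and it lies in $\Wl(\bx)$ by Lemma \ref{lem:cone}(c).
\end{proof}

Call $A\subset W^u(\bx)$ {\it bounded} if some $T^{-n}A$ has finite $d$-diameter. By temperedness we then have $T^{-n}A\subset\Wl(T^{-n}\bx)$ for all large $n$. For such $n$, the map $\by\mapsto y_{-n}$ is a homeomorphism from $(A,d)$ onto its image $A_n\subset\Bc$. In particular leaves are separable.

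\subsection{Volumes on leaves}

On each $M$-dimensional subspace, $\Hc^M$ is a Haar measure, equal up to normalization to the induced volume of \cite{BY}. Let $\Jac(\bx)$ be the factor by which $df_\bx:E^u(\bx)\to E^u(T\bx)$ multiplies it. By Sect.~2.1, $\int\log\Jac\,d\hm=\Lambda$.

\begin{lem}\label{lem:vol}
For bounded Borel sets $A\subset W^u(\bx)$, the limit
$$\nu_\bx(A)=\lim_{n\to\infty}\Jac(T^{-1}\bx)\cdots\Jac(T^{-n}\bx)\,\Hc^M(A_n)$$
exists and is finite. It defines a measure on $W^u(\bx)$ that is positive on balls about $\bx$, and whose null sets are the leaf-null sets. We have $\nu_{T\bx}(A)=\Jac(\bx)\,\nu_\bx(T^{-1}A)$, and $\nu_{\bx'}$ is a constant multiple of $\nu_\bx$ for $\bx'\in W^u(\bx)\cap\Omega$.
\end{lem}

\begin{proof}
Fix a bounded set $A$. For $\by,\bz\in A$ let $w_{-n}=y_{-n}-z_{-n}$. For large $n$, uniformly on $A$, we have $\|y_{-n}-x_{-n}\|\le e^{-cn/2}r(T^{-n}\bx)$. So by (\ref{eq:chart}),
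\begin{equation}\label{eq:err}
\|w_{-n+1}-df\,w_{-n}\|\le\sigma_n\|w_{-n}\|,\qquad\sigma_n=e^{-\beta cn/2}.
\end{equation}
The vectors $w_{-n}$ are $u$-fast. Hence the slopes $\theta_n=\|w_{-n}-\pi w_{-n}\|/\|w_{-n}\|\le1$ satisfy $\theta_{n-1}\le e^{\e-b_u}\theta_n+\sigma_n$, and iteration gives $\theta_n=O(\sigma_n)$.

Since $\ell$ is tempered, this bound and (\ref{eq:err}) hold in the original norm with $\sigma_n$ replaced by $O(e^{-c'n})$, for some $c'>0$. Therefore the maps
$$\pi:A_n\to\pi A_n\qquad\text{and}\qquad(df|_{E^u})^{-1}\circ\pi\circ f:A_{n+1}\to(df|_{E^u})^{-1}\pi A_n$$
are bi-Lipschitz with constants $1+O(e^{-c'n})$. It follows that
$$\Hc^M(A_n)=(1+O(e^{-c'n}))\,\Jac(T^{-n-1}\bx)\,\Hc^M(A_{n+1}),$$
and the same holds uniformly for Borel subsets of $A$. So the limit exists, and on $A$ it is a measure equivalent to the pullback of $\Hc^M|_{A_n}$ for every large $n$.

Finiteness and positivity now follow from Lemma \ref{lem:local}. The null sets are as stated because $f$ is locally Lipschitz. The transformation rule is immediate. Finally, the sequences defining $\nu_\bx$ and $\nu_{\bx'}$ differ by factors independent of $A$. Taking for $A$ a ball with both points in its interior shows that these factors have a finite positive limit.
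\end{proof}

\subsection{An increasing partition}

We adapt the construction of \cite{LS}. Choose a compact set $K_0\subset\Omega$ of positive measure on which $\ell\le C_0$ and $r\ge1/C_0$, and put $\Delta=1/(10C_0^2)$. Shrink $K_0$ so that its projection to $\Bc$ has diameter at most $\Delta/C_0$. By Lemma \ref{lem:local}, the $d$-distance between two points of $K_0$ is either at most $\Delta$ or greater than $10\Delta$.

For $\Delta'\in(\Delta,2\Delta)$, the set $S=\{\by\in X:d(\by,K_0)\le\Delta'\}$ is closed. On $S$ the relation $d\le5\Delta$ is an equivalence relation: it holds exactly when nearest points in $K_0$ are within $\Delta$ of each other. Its classes, together with $X\setminus S$, form a partition $\zeta_0$ of $X$. Define
$$V(\bx)=\{\by\in X:\ T^{-n}\by\in\zeta_0(T^{-n}\bx)\text{ for all }n\ge0\},\qquad\eta(\bx)=V(\bx)\cap\Omega .$$
The sum $\sum_n\hm\{|d(\cdot,K_0)-\Delta'|\le e^{-cn/2}\}$ has finite integral in $\Delta'$. Choose $\Delta'$ so that it is finite and $\hm\{d(\cdot,K_0)=\Delta'\}=0$. By Borel--Cantelli,
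$$\inf_{n\ge0}e^{cn/2}\,|d(T^{-n}\bx,K_0)-\Delta'|>0\qquad\text{for a.e.\ }\bx .$$
Since $T^{-1}$ contracts $d$ by $e^{-c}$, this gives the first of the following properties. The second holds by construction.
\begin{itemize}
\item[(V1)] $V(\bx)$ contains a $d$-ball about $\bx$. If $\by\in W^u(\bx)$, then $T^{-n}\by\in V(T^{-n}\bx)$ for all large $n$.
\item[(V2)] If $n\ge0$ and $T^{-n}\bx\in K_0$, then $T^{-n}V(\bx)$ lies within $d$-distance $5\Delta$ of $T^{-n}\bx$, and hence in $\Wl(T^{-n}\bx)$.
\end{itemize}

Apply Lemma \ref{lem:meas} to compact sets on which the indicator functions of all $T^nS$ and $T^nK_0$ are continuous. It shows that $\eta$ is measurable, and so $\eta$ is subordinate to $W^u$. The partitions $\eta_i(\bx)=\eta(\bx)\cap W^i(\bx)$, $0\le i\le u$, are measurable for the same reason. Indeed, if $\by\in\eta(\bx)$ and $n$ is the first time in (V2), then by Lemma \ref{lem:cone}(c) and (\ref{eq:Wi}), $\by\in W^i(\bx)$ if and only if $|y_{-n-l}-x_{-n-l}|\le e^{-b_il}$ for all $l\ge0$.

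We have $T^{-1}\eta_i=\eta_i\vee T^{-1}\eta$. By (V2), the sets $V_n(\bx)=T^{-n}V(T^n\bx)$ decrease and their $d$-diameters tend to $0$. Thus $T^{-n}\eta_i$ increases to the partition into points.

\begin{lem}\label{lem:diam}
For $1\le i\le u$ and a.e.\ $\bx$, we have $\sup\{|y_0-x_0|:\by\in(T^{-n}\eta_i)(\bx)\}\le e^{-\la_in+o(n)}$.
\end{lem}

\begin{proof}
The last visit of $\bx$ to $K_0$ before time $n$ occurs at a time $n'=n-o(n)$. By (V2), $|y_k-x_k|\le e^{-c(n'-k)}$ for all $k\le n'$. Take charts with an arbitrarily small parameter $\e'$. By temperedness, for large $n$ all the orbits $\by$ in question are in these charts on $(-\infty,(1-\e')n]$. Lemma \ref{lem:cone}(c) gives $|y_0-x_0|\le e^{-(\la_i-2\e')\lfloor(1-\e')n\rfloor}$.
\end{proof}

\subsection{Entropy along leaves}

Let $\hm^\zeta_\bx$ denote the conditional measures on a measurable partition $\zeta$, and put $I(\zeta'|\zeta)(\bx)=-\log\hm^\zeta_\bx(\zeta'(\bx))$. Its integral is $H(\zeta'|\zeta)$; see \cite{Ro}. Define
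$$h_i=H(T^{-1}\eta|\eta_i),\qquad\text{so that}\qquad0=h_0\le h_1\le\dots\le h_u .$$

If $\zeta$ is another subordinate partition, then by separability each leaf contains only countably many atoms of $\zeta\vee\eta$. The conditional measures on $\zeta\vee\eta$ are therefore normalized restrictions of those on $\zeta$, and also of those on $\eta$. So the SRB property does not depend on the partition.

\begin{prop}\label{prop:hu}
We have $h_u\le\Lambda$, with equality if and only if $\mu$ is an SRB measure. In that case $\hm^\eta_\bx$ is the normalized restriction of $\nu_\bx$ to $V(\bx)$.
\end{prop}

\begin{proof}
By (V1) and (V2), $N(\bx)=\nu_\bx(V(\bx))$ is positive and finite. It is measurable, since in Lemma \ref{lem:vol} we may replace $A_n$ by $\pi A_n$, and then use the measurable parametrization of Lemma \ref{lem:local}. The probability measure $\bar\nu_\bx=\nu_\bx|_{V(\bx)}/N(\bx)$ depends only on $\eta(\bx)$. The transformation rule gives
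$$-\log\bar\nu_\bx(V_n(\bx))=\sum_{j<n}\psi(T^j\bx),\qquad\psi=\log\Jac+\log N-\log N\circ T .$$
Taking $n=1$ shows that $\psi\ge0$. By $(*)$, $\int\psi\,d\hm=\Lambda$.

The sets $V_n(\by)$, $\by\in\eta(\bx)$, lie in $V(\bx)$, are pairwise equal or disjoint, and have positive $\bar\nu_\bx$-measure. So there are countably many of them. They cut out the atoms of $T^{-n}\eta$ in $\eta(\bx)$. Put
$$\phi_n(\bx)=\frac{\hm^\eta_\bx(V_n(\bx))}{\bar\nu_\bx(V_n(\bx))},\qquad\text{so that}\qquad\log\phi_n=\sum_{j<n}\big(\psi-I(T^{-1}\eta|\eta)\big)\circ T^j .$$
We have $\int\phi_n^{-1}d\hm\le1$. By Jensen's inequality, $n(\Lambda-h_u)=\int\log\phi_n\,d\hm\ge0$, with equality only if $\phi_n=1$ a.e.

Suppose $h_u=\Lambda$. Then $\hm^\eta_\bx$ and $\bar\nu_\bx$ agree on a family of sets $V_n(\by)$ of total mass one. So for a bounded $d$-Lipschitz function $g$,
$$\Big|\int g\,d\hm^\eta_\bx-\int g\,d\bar\nu_\bx\Big|\le\int\operatorname{osc}_{V_n(\by)}g\ d\hm^\eta_\bx(\by)\longrightarrow0 .$$
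Hence $\hm^\eta_\bx=\bar\nu_\bx$, and $\mu$ is an SRB measure.

Conversely, suppose $\hm^\eta_\bx\ll\bar\nu_\bx$. On $\eta(\bx)$ the functions $\phi_n$ are conditional expectations of the density with respect to increasing $\sigma$-algebras, so they converge a.e.\ to a finite limit. But $\frac1n\log\phi_n\to\Lambda-h_u$ by the ergodic theorem. Hence $h_u=\Lambda$.
\end{proof}

Inside each atom of $T\eta$, label the atoms of $\eta$ measurably by $1,2,\dots$, in order of decreasing conditional measure \cite{Ro}. The logarithm of the label is at most $I(\eta|T\eta)$, which is integrable. So the partition $\Qc$ by labels has finite entropy, and $\eta=T\eta\vee\Qc$. Consequently $T^{-n}\eta_i=\eta_i\vee\Qc_1^n$.

\begin{lem}\label{lem:hi}
Let $\Pc\ge\Qc$ have finite entropy, let $0\le i\le u$, and put $\xi_i(\bx)=\Pc^-(\bx)\cap W^i(\bx)$. Then $\xi_i=\Pc^-\vee\eta_i$ and $H(T^{-1}\Pc|\xi_i)=h_i$. Moreover $\frac1nI(\Pc_0^n|\eta_i)\to h_i$ a.e.
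\end{lem}

\begin{proof}
If $\by\in\xi_i(\bx)$, then $T^{-n}\by\in\eta(T^{-n}\bx)$ for large $n$, by (V1). Applying $\eta=T\eta\vee\Qc$ repeatedly gives $\by\in\eta(\bx)$. So $\xi_i=\Pc^-\vee\eta_i$.

Let $h'=H(T^{-1}\Pc|\xi_i)$. By the chain rule,
$$I(\Pc_0^n|\eta_i)=I(\Pc|\eta_i)+\sum_{k<n}I(T^{-1}\Pc\,|\,\Pc_{-k}^0\vee\eta_i)\circ T^k .$$
The functions $I(T^{-1}\Pc|\Pc_{-k}^0\vee\eta_i)$ converge a.e.\ to $I(T^{-1}\Pc|\xi_i)$ and have integrable supremum. As in the proof of the Shannon--McMillan--Breiman theorem, it follows that $\frac1nI(\Pc_0^n|\eta_i)\to h'$. Since $\frac1nI(\Qc_1^n|\eta_i)\to h_i$ by the ergodic theorem, $h'\ge h_i$. On the other hand, for all $n$ and $l$,
$$nh'=H(\Pc_1^n|\xi_i)\le H(\Pc_1^n|\eta_i)\le(n+l)h_i+nH(\Pc|T^{-l}\eta_i).$$
Divide by $n$, and let $n\to\infty$ and then $l\to\infty$. This gives $h'\le h_i$.
\end{proof}

\section{Preparation III: Prediction from a Finite Observation}

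For sequences of functions indexed by $t\in\N$, write $\phi_t\lesssim\psi_t$ if $\limsup_t(\phi_t-\psi_t)/t\le0$ a.e. Write $\phi_t\approx\psi_t$ if this holds in both directions. Times such as $st$ are rounded down to integers.

\subsection{Comparison of information}

The following elementary principle is the one exploited in \cite{To}.

\begin{lem}\label{lem:code}
Let $\Ac_t$ be countable partitions and $\zeta_t$ measurable partitions.
\begin{itemize}
\item[(a)] Let $w_t\ge0$ be a measurable function that is constant on the atoms of $\Ac_t\vee\zeta_t$. Suppose that within each atom of $\zeta_t$ these values sum to at most $1$. Then $I(\Ac_t|\zeta_t)\lesssim-\log w_t$.
\item[(b)] If $\zeta'_t\le\zeta_t$, then $I(\Ac_t|\zeta_t)\lesssim I(\Ac_t|\zeta'_t)$.
\item[(c)] Let $N_t(\bx)$ be the number of atoms of $\Ac_t$ that meet $G_t$ in a set of positive $\hm^{\zeta_t}_\bx$-measure, where $G_t$ is as in Lemma \ref{lem:cells}. Then $I(\Ac_t|\zeta_t)\lesssim\log N_t$.
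\end{itemize}
\end{lem}

\begin{proof}
We have $\int w_te^{I(\Ac_t|\zeta_t)}d\hm\le1$. By Markov's inequality and Borel--Cantelli, a.e.\ the integrand is at most $t^2$ for all large $t$. This proves (a). For (b), take $w_t=e^{-I(\Ac_t|\zeta'_t)}$. For (c), take $w_t=1/N_t$ on the atoms counted and $w_t=0$ on the others.
\end{proof}

Let $\Pc$ have finite entropy, let $0\le s<s'$, and put $k=st$ and $k'=s't$. The Shannon--McMillan--Breiman theorem and part (b) give
\begin{equation}\label{eq:crude}
0\le I(\Pc_{k+1}^{k'}|\zeta_t)\lesssim I(\Pc_{k+1}^{k'}|\Pc_0^k)\approx(s'-s)t\,h(T,\Pc)\qquad\text{whenever }\zeta_t\ge\Pc_0^k .
\end{equation}
Similarly, a single letter is negligible: $I(\Pc|\zeta_t)\approx0$ for any $\zeta_t$.

\subsection{The main estimate}

\begin{prop}\label{prop:window}
Let $\Pc$ be a partition of finite entropy, and let $K$ be a union of its atoms with $\hm(K)>0$. Suppose (G) holds with $0<a<b$. Then the sets
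$$\xi(\bx)=\Big\{\by\in\Pc^-(\bx):\ \limsup_{l\to\infty}\tfrac1l\log|y_{-l}-x_{-l}|<-a\Big\}$$
form a measurable partition. Let $1/b<s<s'<1/a$, $k=st$ and $k'=s't$, and let $\zeta_t$ be measurable partitions with
$$\Zc_t\vee\Pc_0^k\ \le\ \zeta_t\ \le\ \Zc_t\vee T^{-k}\xi .$$
Then, almost everywhere on $K$,
$$I(\Pc_{k+1}^{k'}|\zeta_t)\approx(s'-s)t\,H(T^{-1}\Pc|\xi).$$
The same holds with $T^{-1}$ in place of $T$.
\end{prop}

\begin{proof}
We use only (G), Lemma \ref{lem:cells} and the continuity of the coordinates $x_n$, so the last sentence needs no separate proof. Write $v_n=y_n-x_n$, and let $q(\bx)\le0$ be the last time at which $T^q\bx\in K$. Letting $p\to-\infty$ in (G) along visits to $K$, we see that
\begin{equation}\label{eq:closed}
\by\in\xi(\bx)\quad\Longleftrightarrow\quad\by\in\Pc^-(\bx)\ \text{ and }\ |v_{q(\bx)-l}|\le Ce^{-bl}\ \text{ for all }l\ge0 .
\end{equation}
On a compact set where every $T^n\Pc$ is locally constant, $q$ is locally constant and this condition is closed. So $\xi$ is measurable by Lemma \ref{lem:meas}. Clearly $T^{-1}\xi=\xi\vee T^{-1}\Pc$. By Lemma \ref{lem:code}(b), it suffices to prove the lower bound for the finest $\zeta_t$ and the upper bound for the coarsest.

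\medskip\noindent
{\bf (A) Lower bound.} The last visit of $\bx$ to $K$ before time $k$ occurs at time $k-o(t)$. By (\ref{eq:closed}), every $\by\in(T^{-k}\xi)(\bx)$ has $|v_0|\le Ce^{-bst+o(t)}$. As $bs>1$, this is less than $\delta_t$ for large $t$, and then $(T^{-k}\xi)(\bx)\subset\Zc_t(\bx)$. So for large $t$, at the point $\bx$,
$$I(\Pc_{k+1}^{k'}|\Zc_t\vee T^{-k}\xi)=I(\Pc_{k+1}^{k'}|T^{-k}\xi)=\sum_{n=k}^{k'-1}I(T^{-1}\Pc|\xi)\circ T^n .$$
The ergodic theorem gives the required asymptotics.

\medskip\noindent
{\bf (B) Recovering the plaque.} Fix a finite partition $\Rc\le\xi$. Fix also a compact set $\Gamma$ on which $\Rc$ and every $T^n\Pc$ are locally constant. Then $q$ is bounded on $\Gamma$. We claim that there is $j$ such that, for $\bx,\by\in\Gamma$,
\begin{equation}\label{eq:determine}
\by\in\Pc_{-j}^0(\bx)\ \text{ and }\ |v_{q(\bx)-l}|\le\max\{Ce^{-bl},1/j\}\ \ (0\le l\le j)\quad\Longrightarrow\quad\Rc(\by)=\Rc(\bx).
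\end{equation}
If not, take a counterexample for each $j$ and pass to a convergent subsequence. The limit pair satisfies the right side of (\ref{eq:closed}), yet lies in different atoms of $\Rc$. This contradicts $\Rc\le\xi$.

Now let $k\le n<k'$. Suppose that $\bx,\by\in K$ lie in the same atom of $\Zc_t\vee\Pc_0^n$, and that $T^n\bx,T^n\by\in\Gamma$. Then $|v_0|\le e^{-t}$. Applying (G) on $[0,q']$, where $q'=n+q(T^n\bx)$, we get
$$|v_{q'-l}|\le C\max\{e^{(as'-1)t},e^{-bl}\},\qquad0\le l\le q' .$$
Since $as'<1$, for $t$ beyond a constant the pair $T^n\bx,T^n\by$ satisfies the hypothesis of (\ref{eq:determine}). Hence $\Rc(T^n\bx)=\Rc(T^n\by)$.

Let $\Yc$ be the finite partition consisting of $\Gamma$ and the sets $R\setminus\Gamma$, $R\in\Rc$. We have shown that for large $t$, on $K$, the atom $\Rc(T^n\bx)$ is determined by the atom of $\Zc_t\vee\Pc_0^n\vee T^{-n}\Yc$ containing $\bx$.

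\medskip\noindent
{\bf (C) Upper bound.} Let $\psi=I(\Yc)+I(T^{-1}\Pc|\Rc)$. Put $w_t=\exp(-\sum_{n=k}^{k'-1}\psi\circ T^n)$ on $K$, and $w_t=0$ elsewhere. Fix an atom of $\Zc_t\vee\Pc_0^k$ in $K$, and read in order the letters
$$\Yc(T^k\bx),\ \Pc(T^{k+1}\bx),\ \Yc(T^{k+1}\bx),\ \dots,\ \Yc(T^{k'-1}\bx),\ \Pc(T^{k'}\bx).$$
By (B), $w_t$ is a product with one factor for each letter, and each factor is the weight of that letter under a probability distribution determined by the preceding letters. So the values of $w_t$ on the possible words sum to at most $1$. Lemma \ref{lem:code}(a) and the ergodic theorem give, on $K$,
$$I(\Pc_{k+1}^{k'}|\Zc_t\vee\Pc_0^k)\le I(\Pc_{k+1}^{k'}\vee\Yc_k^{k'-1}|\Zc_t\vee\Pc_0^k)\lesssim(s'-s)t\,\big(H(\Yc)+H(T^{-1}\Pc|\Rc)\big).$$
With $\Rc$ fixed, $H(\Yc)\to0$ as $\hm(\Gamma)\to1$. Then let $\Rc$ increase to $\xi$.
\end{proof}

\section{SRB Measures, the Entropy Formula and Dimension}

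In Sects.~5.1 and 5.2 we take $\kappa=0$. For small $\e$, let $\Pc$ and $K$ be given by Lemma \ref{lem:mane}, with $\Pc$ refining the partition $\Qc$ of Sect.~3.4 when $u\ge1$. The partition $\eta$ and the numbers $h_i$ stay fixed as $\e$ varies.

By (\ref{eq:Wi}), the partition $\xi$ that Proposition \ref{prop:window} associates with $(a_i,b_i)$ is $\xi_i$. By Lemma \ref{lem:hi}, the corresponding rate $H(T^{-1}\Pc|\xi_i)$ is $h_i$. If $u=0$, then $\xi_0$ is the partition into points and we put $h_0=0$.

\subsection{Zero exponents carry no entropy}

\begin{prop}\label{prop:main}
$h_\mu(f)=h_u$.
\end{prop}

\begin{proof}
We have $h_\mu(f)=h(T)$, and $h_u=H(T^{-1}\Pc|\xi_u)\le H(T^{-1}\Pc|\Pc^-)\le h(T)$.

For the converse, let $\Pc$ also refine a given finite partition $\Ac$. Lemma \ref{lem:cells} and Proposition \ref{prop:findim} give $I(\Zc_t)\lesssim Dt$. Apply Proposition \ref{prop:window} with $(a,b)=(a_u,b_u)$, where $a_u=2\e$. For $1/b_u<s<s'<1/(2\e)$ we get, on $K$,
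\begin{align*}
(s'-s)t\,h(T,\Pc)\approx I(\Pc_{k+1}^{k'}|\Pc_0^k)&\le I(\Zc_t|\Pc_0^k)+I(\Pc_{k+1}^{k'}|\Zc_t\vee\Pc_0^k)\\
&\lesssim Dt+(s'-s)t\,h_u .
\end{align*}
Hence $h(T,\Ac)\le h_u+D/(s'-s)$. As $\e\to0$, the difference $s'-s$ can be taken arbitrarily large. So $h(T,\Ac)\le h_u$ for every $\Ac$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
If $u=0$, then $h_\mu(f)=0=\Lambda$. Otherwise combine Propositions \ref{prop:main} and \ref{prop:hu}.
\end{proof}

\subsection{Dimension along unstable leaves}

\begin{proof}[Proof of Theorem 2]
Put $\gamma_i=(h_i-h_{i-1})/\la_i\ge0$. Proposition \ref{prop:main} gives $h_\mu(f)=\sum_i\gamma_i\la_i$. Fix $1\le i\le u$, and use the convention $1/\la_0=0$.

\medskip\noindent
{\bf (A) The dimension is $\gamma_1+\dots+\gamma_i$.} Let $n=t/b_i$. We have $\Pc_0^n\vee\eta_i\ge T^{-n}\eta_i$ and $b_i<\la_i$. So by Lemma \ref{lem:diam}, for large $t$ the atom of $\Pc_0^n\vee\eta_i$ at $\bx$ lies in $\Zc_t(\bx)$. The chain rule then gives
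\begin{equation}\label{eq:dim}
I(\Zc_t|\eta_i)=I(\Pc_0^n|\eta_i)-I(\Pc_0^n|\Zc_t\vee\eta_i).
\end{equation}
The first term on the right is $\approx th_i/b_i$, by Lemma \ref{lem:hi}.

For the second, choose disjoint closed intervals $[s_j,s_j']\subset(1/b_j,1/a_j)$, $0\le j<i$, that fill $[0,1/b_i]$ up to a total length $O(\e)$. Split $\Pc_0^n$ into the corresponding blocks of time, and use the chain rule. The block starting at $k=s_jt$ is conditioned on $\Zc_t\vee\eta_i\vee\Pc_0^k$, which lies between $\Zc_t\vee\Pc_0^k$ and $\Zc_t\vee T^{-k}\xi_j$. By Proposition \ref{prop:window} it contributes $\approx(s_j'-s_j)th_j$ on $K$. By (\ref{eq:crude}), the remaining blocks contribute $O(\e)t$. So a.e.\ on $K$, every limit point of $\frac1tI(\Zc_t|\eta_i)$ is within $O(\e)$ of
$$\frac{h_i}{\la_i}-\sum_{j=0}^{i-1}\Big(\frac1{\la_{j+1}}-\frac1{\la_j}\Big)h_j=\gamma_1+\dots+\gamma_i .$$
The implied constants depend only on the exponents and on $h_\mu(f)$, and $\hm(K)>1-\e$. Letting $\e\to0$ shows that $\frac1tI(\Zc_t|\eta_i)\to\gamma_1+\dots+\gamma_i$ a.e. Since $B(x_0,\delta_t)\subset\Zc_t(x_0)\subset B(x_0,e^{-t})$ for large $t$, this is the assertion about dimension.

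\medskip\noindent
{\bf (B) The bound $\gamma_i\le m_i$.} Let $1/b_{i-1}<s<s'<1/a_{i-1}$, $k=st$ and $k'=s't$. The partition $\Zc_t\vee T^{-k}\xi_i$ is admissible in Proposition \ref{prop:window} for the pair $(a_{i-1},b_{i-1})$. So on $K$,
\begin{align}
(s'-s)t\,h_i\approx I(\Pc_{k+1}^{k'}|T^{-k}\xi_i)&\le I(\Zc_t|T^{-k}\xi_i)+I(\Pc_{k+1}^{k'}|\Zc_t\vee T^{-k}\xi_i)\notag\\
&\approx I(\Zc_t|T^{-k}\xi_i)+(s'-s)t\,h_{i-1}.\label{eq:gamma}
\end{align}

Let $\by,\bz\in(T^{-k}\xi_i)(\bx)$, and put $w=y_0-z_0$. Both orbits are in charts along $\bx$ on $(-\infty,k]$. By Lemma \ref{lem:cone}(c), $w$ is $i$-fast and $\|w\|\le2e^{-b_ik}$. Suppose $y_0$ and $z_0$ lie in $G_t$ and in different atoms of $\Zc_t$. Then $\|w\|>\delta_t$, and $\delta_t>2e^{-b_{i-1}k}$ for large $t$. So $w$ is not $(i-1)$-fast, by Lemma \ref{lem:cone}(a), and $\|w\|$ is the norm of its $E_i$-component.

Representatives of distinct atoms thus project to a $\delta_t$-separated subset of a ball of radius $2e^{-b_ik}$ in $E_i(\bx)$. There are at most $(1+4e^{-b_ik}/\delta_t)^{m_i}$ of them. Lemma \ref{lem:code}(c) gives $I(\Zc_t|T^{-k}\xi_i)\lesssim m_i(1-b_is)t$. Insert this in (\ref{eq:gamma}), let $s$ and $s'$ tend to the endpoints of their range, and let $\e\to0$. The result is
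$$\Big(\frac1{\la_i}-\frac1{\la_{i-1}}\Big)(h_i-h_{i-1})\le m_i\Big(1-\frac{\la_i}{\la_{i-1}}\Big),$$
which says that $\gamma_i\le m_i$.
\end{proof}

\subsection{Dimension of hyperbolic measures}

\begin{proof}[Proof of Theorem 3]
Since $l_\alpha=-\infty$, we may take any $\kappa<0$ in Section 2. No exponent is zero, so $a_u<0<b_u$ for small $\e$. Let $\Pc$ and $K$ be given by Lemma \ref{lem:mane}, and put
$$n=(1/b_u+\e)t,\qquad n'=(1/|a_u|+\e)t .$$
Apply (G) for $(a_u,b_u)$ between the first and last visits to $K$ in $[-n',n]$. These occur within $o(t)$ of the endpoints. It follows that $\Pc_{-n'}^n(\bx)\subset\Zc_t(\bx)$ for large $t$, and then
$$I(\Zc_t)=I(\Pc_{-n'}^0)+I(\Pc_1^n|\Pc_{-n'}^0)-I(\Pc_{-n'}^0|\Zc_t)-I(\Pc_1^n|\Zc_t\vee\Pc_{-n'}^0).$$
The first term is $\approx n'h(T,\Pc)$. The second is $\approx nh(T,\Pc)$, because Lemma \ref{lem:code}(b) squeezes it between $I(\Pc_1^n|\Pc^-)$ and $I(\Pc_1^n)$.

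Split the last two terms into blocks, as in Sect.~5.2. For the fourth term, use Proposition \ref{prop:window} with the pairs $(a_i,b_i)$, $0\le i<u$. The conditioning $\Zc_t\vee\Pc_{-n'}^k$ is admissible, since $\xi\ge\Pc^-$. The intervals $(1/b_i,1/a_i)$ fill $[0,n/t]$ up to length $O(\e)$.

For the third term, use the proposition for $T^{-1}$ with the pairs $(-b_i,-a_i)$, $u<i\le J$. The intervals $(1/|a_i|,1/|b_i|)$ fill $[0,n'/t]$ up to length $1/|\kappa|+O(\e)$. Here the implied constants may depend on $\kappa$.

On $K$, each block covered by the proposition contributes an asymptotically constant multiple of $t$. The other blocks are controlled by (\ref{eq:crude}) and its time reversal. Hence, a.e.\ on $K$, all limit points of $\frac1tI(\Zc_t)$ lie in one interval, independent of $\bx$, of length at most
$$h_\mu(f)\big(1/|\kappa|+O(\e)\big).$$
By Theorem 1, $h_\mu(f)<\infty$. So this length and $1-\hm(K)$ can both be made arbitrarily small, by choosing first $\kappa$ and then $\e$. Therefore $\frac1tI(\Zc_t)$ converges a.e.\ to a constant. By Lemma \ref{lem:cells}, $\mu$ is exact dimensional.
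\end{proof}

\subsection{The nonergodic case}

\begin{proof}[Proof of Corollary 4]
Almost every ergodic component $\mu_x$ of $\mu$ satisfies (A1) and (A2). The function $\Lambda$ is measurable, being the supremum over $k$ of the growth rates of maximal $k$-dimensional volumes \cite{Bl}. We have $h_\mu(f)=\int h_{\mu_x}(f)\,d\mu(x)$. By Theorem 1, $h_{\mu_x}(f)\le\Lambda(x)$, with equality exactly when $\mu_x$ is an SRB measure. Integrating gives both assertions.
\end{proof}

\section*{Appendix}

{\bf Example A.1: Theorem 1 fails for $l_\alpha=0$ without finite dimension.} Let $\Sigma$ be the shift on the Hilbert space of real sequences with $\sum_{j\in\Z}v_j^2/(1+j^2)<\infty$. It is invertible, and $|\Sigma^n|^2\le2(1+n^2)$ for all $n\in\Z$. So it has $l_\alpha=0$, it has no positive exponent, and no two of its orbits approach each other exponentially. The compact invariant set $\{0,1\}^\Z$ carries the Bernoulli measure of entropy $\log2$.

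Take the product of this system with a map $g$ of $\mathbb C\setminus\{0\}$ that preserves normalized arc length on the unit circle.
\begin{itemize}
\item For $g(z)=z^2/|z|^2$, the product measure is an SRB measure, but its entropy is $2\log2$ while $\Lambda=\log2$.
\item For $g(z)=z^2$, the entropy and $\Lambda$ both equal $2\log2$. But the leaves are two dimensional and the conditional measures live on curves, so the measure is not an SRB measure.
\end{itemize}
In both cases (A1) holds, as does every part of (A2$'$) except finite dimension.

\bigskip\noindent
{\bf Example A.2: Theorem 3 fails for $-\infty<l_\alpha<0$.} Choose $w_n\in\{\frac14,\frac1{16}\}$ so that the products $W_n=w_1\cdots w_n$ have no exponential rate, and put $W_0=1$. On $(\mathbb C\setminus\{0\})\times c_0$, with complex sequences and the maximum norm, define
$$f(z,v)=\big(z^2/|z|^2,\ (z,w_1v_0,w_2v_1,\dots)\big).$$
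Let $(z_{-n})$ be a backward orbit of the doubling map of the circle, distributed according to the natural extension of arc length. The law $\mu$ of $(z_0,(W_nz_{-n-1})_{n\ge0})$ is ergodic and compactly supported. It has one exponent $\log2$, and growth rate at most $-\log4$ on a subspace of codimension one. Also $-\log16\le l_\alpha\le-\log4$.

Let $N(\delta)=\max\{n:W_n\ge\delta\}$. Specifying a point of the support to within $\delta$ amounts, up to bounded errors, to specifying $z_0$ to within $\delta$ together with the first $N(\delta)$ inverse branches. Hence $\mu(B(x,\delta))$ is comparable to $\delta\,2^{-N(\delta)}$ at every point of the support. The ratio $N(\delta)/|\log\delta|$ has no limit, so $\mu$ has a pointwise dimension nowhere on its support.

\begin{thebibliography}{99}\small

\bibitem{BD} L. Backes and D. Dragi\v cevi\'c. Periodic approximation of exceptional Lyapunov exponents for semi-invertible operator cocycles. arXiv:1708.00487.

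\bibitem{BPS} L. Barreira, Ya. Pesin and J. Schmeling. Dimension and product structure of hyperbolic measures. {\em Ann. of Math.} 149 (1999).

\bibitem{Bl} A. Blumenthal. A volume-based approach to the multiplicative ergodic theorem on Banach spaces. {\em Discrete Contin. Dyn. Syst.} 36 (2016).

\bibitem{BY} A. Blumenthal and L.-S. Young. Entropy, volume growth and SRB measures for Banach space mappings. {\em Invent. Math.} 207 (2017); arXiv:1510.04312.

\bibitem{Br} A. Brown. Smoothness of stable holonomies inside center-stable manifolds. {\em Ergodic Theory Dynam. Systems} 42 (2022).

\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani. Approximation algorithms for the 0-extension problem. {\em SIAM J. Comput.} 34 (2005).

\bibitem{FRT} J. Fakcharoenphol, S. Rao and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. {\em J. Comput. System Sci.} 69 (2004).

\bibitem{FLQ} G. Froyland, S. Lloyd and A. Quas. A semi-invertible Oseledets theorem with applications to transfer operator cocycles. {\em Discrete Contin. Dyn. Syst.} 33 (2013); arXiv:1001.5313.

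\bibitem{Le} F. Ledrappier. Propri\'et\'es ergodiques des mesures de Sina\"\i. {\em Publ. Math. IH\'ES} 59 (1984).

\bibitem{LS} F. Ledrappier and J.-M. Strelcyn. A proof of the estimation from below in Pesin's entropy formula. {\em Ergodic Theory Dynam. Systems} 2 (1982).

\bibitem{LY1} F. Ledrappier and L.-S. Young. The metric entropy of diffeomorphisms, Part I. {\em Ann. of Math.} 122 (1985), 509--539.

\bibitem{LY2} F. Ledrappier and L.-S. Young. The metric entropy of diffeomorphisms, Part II. {\em Ann. of Math.} 122 (1985), 540--574.

\bibitem{LiShu} Z. Li and L. Shu. The metric entropy of random dynamical systems in a Hilbert space: characterization of invariant measures satisfying Pesin's entropy formula. {\em Discrete Contin. Dyn. Syst.} 33 (2013).

\bibitem{LZ} C. Luo and Y. Zhao. Characterization of SRB measures for random dynamical systems in a Banach space. arXiv:2210.08967.

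\bibitem{Ma1} R. Ma\~n\'e. On the dimension of the compact invariant sets of certain non-linear maps. In {\em Dynamical Systems and Turbulence, Warwick 1980}. Springer, 1981.

\bibitem{Ma2} R. Ma\~n\'e. A proof of Pesin's formula. {\em Ergodic Theory Dynam. Systems} 1 (1981).

\bibitem{QX} M. Qian and J.-S. Xie. Entropy formula for endomorphisms: relations between entropy, exponents and dimension. {\em Discrete Contin. Dyn. Syst.} 21 (2008).

\bibitem{QZ} M. Qian and S. Zhu. SRB measures and Pesin's entropy formula for endomorphisms. {\em Trans. Amer. Math. Soc.} 354 (2002).

\bibitem{Qu} A. Quas. Most expanding maps have no absolutely continuous invariant measure. {\em Studia Math.} 134 (1999).

\bibitem{Ro} V. A. Rokhlin. Lectures on the entropy theory of measure-preserving transformations. {\em Russian Math. Surveys} 22 (1967).

\bibitem{Ru} D. Ruelle. An inequality for the entropy of differentiable maps. {\em Bol. Soc. Brasil. Mat.} 9 (1978).

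\bibitem{Shu} L. Shu. Dimension theory for invariant measures of endomorphisms. {\em Comm. Math. Phys.} 298 (2010).

\bibitem{Th} P. Thieullen. Fibr\'es dynamiques asymptotiquement compacts. Exposants de Lyapounov. Entropie. Dimension. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987).

\bibitem{To} Y. Tong. Ledrappier--Young entropy formula for $C^1$ diffeomorphisms with dominated splitting, Part 3: full formula with arbitrary multiplicities. arXiv:2610.31086.

\bibitem{Wa} P. Walters. A dynamical proof of the multiplicative ergodic theorem. {\em Trans. Amer. Math. Soc.} 335 (1993).

\end{thebibliography}

\end{document}
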